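\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\GG}{\mathbb G}
\newcommand{\MM}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

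\begin{document}

\title{Picard modular forms as a ring of covariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the ring of vector-valued Picard modular forms for discriminant
$-3$, over an arbitrary $\ZZ[\rho,1/3]$-algebra, with an explicit ring of
covariants of a binary quartic and a linear form. A covariant gives a
regular modular form precisely when each of its monomials satisfies one
linear inequality. Over $\CC$ we deduce for every $j$ which modules of
modular forms of weights $(j,k)$ with character on the full Picard modular
group are free. In characteristic two we give generators and relations for
the entire ring.
\end{abstract}

\maketitle

\section{Introduction}

If a dense open part of a Shimura variety parametrizes Jacobians of curves
with a simple equation, then its modular forms can be expressed in the
coefficients of that equation. Igusa \cite{Igusa} did this for scalar-valued
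Siegel modular forms of degree two. Cl\'ery, Faber and van der Geer
\cite{CFG1,CFG2,CFG3} did it for vector-valued forms of degree two and three,
and level two is treated in \cite{CG4}. The difficulty in all these cases is
that invariant theory produces too much: most of the forms that it yields have
poles along the locus that the equation misses.

The Picard modular surface for discriminant $-3$ is associated to the curves
$$
y^3h=f, \qquad f=\sum_{i=0}^4a_ix_1^{4-i}x_2^i,\quad h=b_0x_1+b_1x_2\, .
$$
Working over $\CC$, Cl\'ery and van der Geer \cite[Section 10]{CG2} constructed
ring homomorphisms
$$
\MM\longrightarrow \cC \buildrel{\nu}\over\longrightarrow \MM[1/\zeta]
$$
whose composition is the inclusion. Here $\MM$ is the ring of vector-valued
modular forms, $\cC$ is the ring of covariants of $(f,h)$, and $\zeta$ is a cusp
form vanishing on the curve $T_1$ of products. So every modular form comes
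from a covariant. To see whether a given covariant yields a holomorphic form
they expand theta series along $T_1$. In this way they proved that the module
of forms of weights $(4,k)$ and character $\det^2$ is free
\cite[Theorem 17.1]{CG2}; some modules with $j\leq 3$ had been determined in
\cite{CG1}. They also suggest that covariants should describe Picard modular
forms in positive characteristic.

We replace this pair of maps by an isomorphism, valid over every
$\ZZ[\rho,1/3]$-algebra $B$. Give $a_0,\ldots,a_4$ the heights $1,0,-1,1,3$ and
$b_0,b_1$ the heights $1,0$. Let $\cC^+(B)$ be the ring of covariants that are
unchanged by $(f,h)\mapsto(-f,-h)$ and contain no monomial of negative height.
Our main result, Theorem \ref{main}, is that
$$
\MM(B)\cong\cC^+(B)[1/\Delta]\, ,
$$
where the discriminant $\Delta$ of $f$ merely trivializes a torsion line bundle.
The proof uses no expansions of modular forms. It rests on a degenerating
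family of curves that is flat over the Picard modular surface. The idea of
reading off orders of vanishing from a degenerating binary form is taken from
\cite{CFG2}, where it is applied to sextics over $\CC$.

As a first application we settle the question of freeness over $\CC$ for all $j$
and all twelve characters considered in \cite{CG2}. Exactly $111$ of these
modules are free over the ring of scalar-valued forms, and none of them has
$j\geq 12$ (Theorem \ref{free}). For the trivial character the free ones are
those with
$$
j=0,\,2,\,3,\,4,\,5,\,6,\,8,\,10\, .
$$
The proof also gives the weights of the generators, including the two cases with
$j=4$ that were postponed in \cite{CG2}.

As a second application we determine the whole ring of vector-valued forms in
characteristic two. Apart from a unit it has eleven generators, subject to
fifteen relations (Theorem \ref{two}). Rings of scalar-valued Siegel modular
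forms in characteristic two and three were found by invariant theory in
\cite{CG3,vdG}.

We do not treat the prime $3$, where the Hodge bundle no longer splits into
eigenspaces, and we do not determine generators for the complex modules that
are not free.

\tableofcontents

\section{Picard modular forms}

Let $\rho$ be a primitive third root of unity and $\Lambda=\ZZ[\rho,1/3]$.
We denote by $\cX$ the moduli stack over $\Lambda$ of principally polarized
abelian threefolds with an automorphism $\alpha$ that satisfies
$\alpha^2+\alpha+1=0$ and has eigenvalues $\rho,\rho,\rho^2$ on the Hodge bundle
$\EE$. It is a smooth Deligne--Mumford stack of relative dimension $2$, see
\cite{Larsen,BG}. Write $\EE=U\oplus L$ for the decomposition in eigenspaces of
rank $2$ and $1$, and put $R=L\otimes\det(U)^{-1}$. For a $\Lambda$-algebra $B$
the ring of Picard modular forms is
$$
\MM(B)=\bigoplus_{j\geq 0,\ k,l\in\ZZ}H^0(\cX_B,\EE_{j,k,l}),\qquad
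\EE_{j,k,l}=\Sym^j(U)\otimes L^k\otimes R^l\, .
$$
A section of $\EE_{j,k,l}$ is said to have weight $(j,k,l)$.

Over $\CC$ we use the notation of \cite[Section 2]{CG2}. Thus
$\cX(\CC)=\Gamma\backslash\mathfrak B$, with $\mathfrak B$ the $2$-ball and $\Gamma$
the unitary group over $\ZZ[\rho]$ of the form
$z_1\bar z_2+z_2\bar z_1+z_3\bar z_3$, and the forms of weight $(j,k,l)$ make up
the space $M_{j,k}(\Gamma,\det^l)$. The quotient of $\Gamma$ by the congruence
subgroup $\Gamma_1[\sqrt{-3}]$ is $\mathfrak S_4\times\mu_6$. It has twelve
characters, generated by
$$
\epsilon_6=\epsilon\,{\det}^4\quad\text{and}\quad\epsilon_2=\epsilon\,{\det}^3\, ,
$$
where $\epsilon$ is the sign character of $\mathfrak S_4$. For each of these
twelve characters $\chi$ the sum
$$
\cM_j(\chi)=\oplus_kM_{j,k}(\Gamma,\chi)
$$
is a module over the ring $M(\Gamma)=\CC[E_6,E_{12},E_9^2]$ of scalar-valued
forms, which is due to Feustel and Holzapfel. We shall need the following
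vanishing result of Bergstr\"om and van der Geer \cite[Section 2.2]{BG}:
\begin{equation}\label{vanish}
M_{j,k}(\Gamma_1[\sqrt{-3}])=0\qquad\text{for $k<0$}\, .
\end{equation}

\section{Covariants of a quartic and a linear form}

Let $\cC(B)\subset B[a_0,\ldots,a_4,b_0,b_1,x_1,x_2]$ be the ring of invariants of
the group scheme $\SL_2$ over $B$. Its elements are the covariants of $(f,h)$.
It is graded by the degrees $(a,b,j)$ in the three sets of variables. We call
$J$ \emph{even} if $J(-f,-h)=J(f,h)$; in characteristic two this is no condition.

We assign heights to the variables by
$$
\begin{array}{c|ccccc|cc|cc}
&a_0&a_1&a_2&a_3&a_4&b_0&b_1&x_1&x_2\\ \hline
\text{height}&1&0&-1&1&3&1&0&0&0
\end{array}
$$
and let $v(J)$ be the least height of a monomial occurring in $J$. Equivalently,
$v(J)$ is the order in $u$ of $J(f_u,h_u)$, where
\begin{equation}\label{family}
\begin{aligned}
f_u&=u\,a_0x_1^4+a_1x_1^3x_2+u^{-1}a_2x_1^2x_2^2+u\,a_3x_1x_2^3+u^3a_4x_2^4\, ,\\
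h_u&=u\,b_0x_1+b_1x_2\, .
\end{aligned}
\end{equation}
The even covariants with $v\geq 0$ form the ring $\cC^+(B)$.

Let $\Delta$ be the discriminant of $f$ and $\zeta=f(b_1,-b_0)$ the resultant of
$f$ and $h$. We have $v(\Delta)=0$ and $v(\zeta)=1$, and the parts of least
height are
\begin{equation}\label{lowest}
a_2^2(a_1^2-4a_0a_2)(a_3^2-4a_2a_4)\quad\text{and}\quad
b_1^2(a_0b_1^2-a_1b_0b_1+a_2b_0^2)\, .
\end{equation}
Both have a coefficient $1$, so they are not zero divisors for any $B$.
Hence $v(\Delta J)=v(J)$ and $v(\zeta J)=v(J)+1$.

The next lemma plays the role of the Koecher principle.

\begin{lemma}\label{divide}
A covariant $J\in\cC(B)$ with $v(J)>0$ is divisible by $\zeta$ in $\cC(B)$.
\end{lemma}

\begin{proof}
We may assume that $J$ is homogeneous in each set of variables. We first show
that $J$ becomes zero if we put $a_0=b_0=0$. By homogeneity we may also put
$a_1=b_1=x_2=1$. If the result is not zero, its leading coefficient with
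respect to $x_1$ is a polynomial in $a_2,a_3,a_4$ that is invariant under
translations of the cubic $x^3+a_2x^2+a_3x+a_4$. View it as a symmetric
polynomial in the roots $r_1,r_2,r_3$ and let $c\neq 0$ be a homogeneous
component, say of degree $d$.

For a monomial $a_2^{i}a_3^{i'}a_4^{i''}$ the sum of this degree and the height is
$3(i'+2i'')$, and the monomial lies in the ideal $(r_1,r_2)^{i'+2i''}$. Since all
heights in $c$ are positive, $c$ lies in $(r_1,r_2)^m$ for some $m>d/3$. Therefore
$c=c(r_1-r_2,0,r_3-r_2)$ is divisible by $(r_1-r_2)^m$. By symmetry the binary form
$c(r_1,r_2,0)$ of degree $d<3m$ is divisible by $r_1^m$, $r_2^m$ and $(r_1-r_2)^m$.
So it is zero, and then $c=0$ by translation invariance, a contradiction.

Where $b_1$ is invertible, a unipotent substitution makes $b_0=0$, and then
$\zeta=a_0b_1^4$. It follows that $b_1^NJ$ is a multiple of $\zeta$ for some $N$.
As $\zeta\equiv a_4b_0^4$ is not a zero divisor modulo $b_1$, we can cancel the
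factors $b_1$. The quotient $J/\zeta$ is again a covariant.
\end{proof}

\section{A stack quotient}

Let $\cX^\circ\subset\cX$ be the open substack where the polarized threefold is
indecomposable, and $T_1$ its complement. Let $\cY$ be the $\Lambda$-scheme of pairs
$(f,h)$ with $\Delta\zeta$ invertible. The following is an integral version of
\cite[Sections 5 and 7]{CG2}.

\begin{proposition}\label{quotient}
The stack $\cX^\circ$ is the product of $[\cY/\GL_2\times\GL_1]$ and the
classifying stack of $\{\pm1\}$. This gives an isomorphism
$$
\nu:\ \cC(B)[1/\Delta\zeta]^{\rm even}\ \buildrel\sim\over\longrightarrow\
\bigoplus_{j,k,l}H^0(\cX_B^\circ,\EE_{j,k,l})
$$
which sends degree $(a,b,j)$ to weight $\bigl(j,\,(3b-j)/2,\,(b+j)/2-a\bigr)$.

In each geometric fibre of $\cX$ all but finitely many points of $T_1$ are
products of a fixed elliptic curve and the Jacobian of a genus $2$ curve
$y^3=x^2(x-1)(x-\lambda)$.
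\end{proposition}

\begin{proof}
Over an algebraically closed field a principally polarized abelian threefold
is a product of Jacobians of smooth curves \cite{OU}. The automorphism $\alpha$
permutes the factors, and it preserves each one because $\alpha^2+\alpha+1=0$.
By the Torelli theorem in its precise form \cite{Serre}, the automorphism group
of the polarized Jacobian of a curve $C$ of genus $\geq2$ is ${\rm Aut}(C)$ if $C$
is hyperelliptic and ${\rm Aut}(C)\times\{\pm1\}$ if not. So on each factor
$\alpha$ comes from an automorphism of order $3$ of the curve without invariant
differentials. The curve is thus a cyclic triple cover of $\PP^1$. In genus
$1$, $2$ and $3$ the exponents at the branch points are, up to a common sign
modulo $3$,
$$
(1,1,1),\qquad(1,1,2,2),\qquad(1,1,1,1,2)\, .
$$
In genus $2$ the eigenvalues are $\rho,\rho^2$, and in genus $1$ the eigenvalue
determines the curve with its automorphism. This gives the last statement.
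In genus $3$ the curve is a smooth plane quartic.

Consider the product of the stack of non-hyperelliptic curves of genus $3$ and
the classifying stack of $\{\pm1\}$. Its Torelli morphism to $\mathcal A_3$ is
\'etale, because $\Sym^2H^0(\omega)\to H^0(\omega^2)$ is bijective for a plane
quartic. It is fully faithful on geometric points, hence an open immersion.
So $\cX^\circ$ is the product of this classifying stack and the stack
$\mathcal N$ of pairs $(C,\alpha)$ of genus $3$.

Take a family in $\mathcal N$ with bases $\omega_1,\omega_2$ of $U$ and $\eta$ of $L$.
Its canonical image has a unique equation $\Phi(x_1,x_2,y)$ for which
$\omega_1,\omega_2,\eta$ are the residues of $x_1\Omega/\Phi$, $x_2\Omega/\Phi$,
$y\,\Omega/\Phi$, with $\Omega$ the standard twisted $2$-form on $\PP^2$. The form
$\Phi$ is an eigenvector for $y\mapsto\rho y$ and is not divisible by $y$ in any
fibre, so $\Phi=y^3h-f$. Such a quartic is smooth if and only if $\Delta\zeta$ is
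invertible. Hence $\cY$ is the bundle of frames of $U$ and $L$ over $\mathcal N$.

By adjunction $\Phi$ is a section of $\Sym^4(\EE)\otimes\det(\EE)^{-1}$, so $f$
and $h$ have weights $(4,-2,1)$ and $(1,1,1)$. Sections of $\EE_{j,k,l}$ on
$\mathcal N_B$ are equivariant binary forms of degree $j$ over $\cY_B$. Equivariance
under $\SL_2$ says that they lie in $\cC(B)[1/\Delta\zeta]$. Equivariance under
rescaling of $(\omega_1,\omega_2)$ and of $\eta$ says that they are homogeneous of
degree $(a,b)$ with $b-2a=2l-j$ and $2b-a=k+l$. Finally $-1$ acts on
$\EE_{j,k,l}$ by $(-1)^{j+k+l}=(-1)^{a+b}$.
\end{proof}

\section{Degeneration to the curve $T_1$}

Let $\cS$ be the open subscheme of
${\rm Spec}\,\Lambda[u,a_0,\ldots,a_4,b_0,b_1]$ where the polynomial
$u^{-1}\Delta(f_u)\,\zeta(f_u,h_u)$ is invertible. For $u=0$ this polynomial is the
product of the two expressions \eqref{lowest}. For $u\neq0$ the curves
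$y^3h_u=f_u$ define a morphism to $\cX^\circ$, together with a frame
$\omega_1,\omega_2,\eta$ of the Hodge bundle.

\begin{proposition}\label{chart}
This morphism extends to a flat morphism $\pi:\cS\to\cX$, and the frame extends
to a frame of $\pi^*\EE$. The preimage of $\cX^\circ$ is given by $u\neq0$, and the
image of $\pi$ misses only finitely many points in each fibre of $\cX$ over $\Lambda$.
\end{proposition}

\begin{proof}
Put $x=ux_1/x_2$, $Y=uy/x_2$ and $z=u^3/x$. The equation of the curve becomes
\begin{equation}\label{kummer}
Y^3(b_0x+b_1)=x^2\,(a_0x^2+a_1x+a_2+a_3z+a_4z^2)\, ,
\end{equation}
and up to a constant unit
$$
(\omega_1,\omega_2,\eta)=(x,\,u,\,Y)\,\frac{dx}{Y^2(b_0x+b_1)}\, .
$$
Let $Q\subset\PP^1\times\PP^1\times\cS$ be the family of conics $xz=u^3$, and let $C$
be its normalization in the extension \eqref{kummer}. By the definition of $\cS$
the four zeros of $a_0x^2+\cdots+a_4z^2$ and the zero of $b_0x+b_1$ are five
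distinct smooth points on every fibre of $Q$. Along the component $x=0$ of a
singular fibre we may replace $Y$ by $Y/u^2$ and the factor $x^2$ by $z^{-2}$.
We see that away from the nodes $C\to Q$ is a tame cover branched along a
divisor that is \'etale over $\cS$, so there $C$ is smooth over $\cS$. Above a node,
$C$ is given \'etale locally by
$$
\xi\xi'=u,\qquad x=\xi^3,\quad z=\xi'^3,\quad Y=\xi^2\cdot(\text{unit})\, .
$$
Thus $C$ is a stable curve. A fibre with $u=0$ consists of the genus $2$ curve
$$
Y^3(b_0x+b_1)=x^2(a_0x^2+a_1x+a_2)
$$
and a curve of genus $1$, meeting in one point. The Jacobian of $C$ is therefore
an abelian scheme. It defines $\pi$, and the statement about the image follows
from Proposition \ref{quotient}.

Near the node the forms $\omega_1,\omega_2,\eta$ are unit multiples of
$\xi^2$, $\xi'$, $\xi$ times the generator $d\xi/\xi$ of the dualizing sheaf.
In particular they are regular at the generic points of the two components of
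the divisor $u=0$, and hence on all of $C$. The same expressions show that they
are independent on each singular fibre. So they form a frame.

Both $\cS$ and $\cX$ are smooth over $\Lambda$, of relative dimensions $8$ and $2$.
For flatness it thus suffices that the fibres of $\pi$ have dimension at most
$6$. The part $u\neq0$ of $\cS$ is $\cY\times\GG_m$, and there this follows from
Proposition \ref{quotient}. The part $u=0$ is irreducible of dimension $7$ over
each geometric point of $\Lambda$, and $\pi$ is not constant on it.
\end{proof}

\section{From covariants to modular forms}

\begin{theorem}\label{main}
Let $B$ be a $\ZZ[\rho,1/3]$-algebra. For an even covariant $J\in\cC(B)$ the form
$\nu(J)$ is regular on $\cX_B$ if and only if $J$ contains no monomial of negative
height. The map $\nu$ induces an isomorphism of rings
$$
\cC^+(B)[1/\Delta]\ \buildrel\sim\over\longrightarrow\ \MM(B)\, .
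$$
\end{theorem}

\begin{proof}
Everything commutes with filtered colimits, so we may assume that $B$ is
noetherian. Let $\sigma$ be a section of $\EE_{j,k,l}$ on $\cX_B^\circ$. We claim that
$\sigma$ extends to $\cX_B$, and then uniquely, if and only if $\pi^*\sigma$ extends to
$\cS_B$. Indeed, since $\pi$ is flat, $u$ is not a zero divisor on
$(\cS\times_\cX\cS)_B$. An extension of $\pi^*\sigma$ is therefore unique and satisfies
the descent condition, so it descends to the open image of $\pi$. The complement
of this image has codimension $2$ in every fibre of the smooth stack $\cX_B$. The
local rings along it thus have depth at least $2$, and sections extend uniquely
across it.

By Proposition \ref{quotient} we can write $\sigma=\nu(J/(\Delta\zeta)^m)$ with $J$ an
even covariant and $m\geq0$ even. In the frame of Proposition \ref{chart} the
section $\pi^*\sigma$ is a unit times $u^{-m}J(f_u,h_u)$. The polynomial inverted in
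$\cS_B$ is not a zero divisor modulo $u$. So this expression is regular if and
only if it contains no negative power of $u$, that is, if $v(J)\geq m$. For $m=0$
this is the first statement. In general Lemma \ref{divide} shows that $v(J)\geq m$
is equivalent to $J\in\zeta^m\cC^+(B)$, and this gives the second.
\end{proof}

\begin{remark}\label{odd}
Over $\CC$ the map $\nu$ is, up to normalizing constants, the substitution of
$\chi_{4,-2}$ for $f$ and $E_{1,1}$ for $h$ from \cite[Theorem 10.4]{CG2}. By that
theorem a covariant with $a+b$ odd gives a meromorphic form with character
$\det^l\epsilon_2$ instead of $\det^l$. For instance, $\zeta$ gives the cusp form of the
same name, which has character $\epsilon_6$. Theorem \ref{main} carries over to these
characters. Multiplying by $\zeta$ shows that every such form comes from an odd
element of $\cC(\CC)[1/\Delta\zeta]$, and squaring shows that an odd element gives a
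holomorphic form if and only if $v\geq0$.
\end{remark}

\section{A filtration of the modules}

In this section and the next we work over $\CC$. If $\zeta\neq0$, a unique element
of $\SL_2$ moves $(f,h)$ to a pair with $h=x_2$ and $a_1=0$. In terms of this normal
form we put $t=\zeta x_1/x_2$ and $c_i=\zeta^{i-1}a_i$. Then
$$
f=\zeta^{-3}h^4\varphi(t),\quad\varphi(t)=t^4+c_2t^2+c_3t+c_4,\qquad
\cC(\CC)[1/\zeta]=A[\zeta^{\pm1},h,ht]\, ,
$$
where $A=\CC[c_2,c_3,c_4]$. The discriminant of $\varphi$ is $D=\zeta^6\Delta$. We give
$t$ degree $1$ and $c_i$ degree $i$. An element of degree $d$ then has weight
$(0,3d,0)$ and character $\epsilon_2^d$, and $M(\Gamma)$ is the even part
$\CC[c_2,c_3^2,c_4]$ of $A$.

Near a smooth point of $D=0$ let $r$ be the mean of the two roots of $\varphi$ that
come together. For functions $P_i$ of $c_2,c_3,c_4$ we have
\begin{equation}\label{val}
v\Bigl(\sum_iP_i\,(t-r)^i\Bigr)=\min_i\,\bigl(6\,{\rm ord}_D(P_i)+i\bigr)\, .
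\end{equation}
To see this, note that the substitution $x_2\mapsto x_2-(ub_0/b_1)x_1$ preserves the
shape of \eqref{family}, so that $v$ can be computed with $h_u=x_2$. Then $\varphi$
tends to a general point of $D=0$ as $u\to0$, and $D$ has order $6$. Moreover
$t=a_1/4+ua_0x_1/x_2$ and $r=a_1/4+O(u^3)$. Since $x_1/x_2$ is an independent
variable, no cancellation occurs.

For $j\geq0$ and $n\in\ZZ$ we define an $A$-module
$$
\cF_{j,n}=\{P\in A[1/D][t]:\ \deg_tP\leq j,\ v(P)\geq n\}\, ,
$$
and we grade it by $\kappa=\deg P-2n$. Up to multiplication by a power of $D$ it
depends only on $n\bmod6$. By Theorem \ref{main} and Remark \ref{odd} the map
$P\mapsto\nu(h^j\zeta^{-n}P)$ gives isomorphisms
\begin{equation}\label{dictionary}
(\cF_{j,n})_\kappa\cong M_{j,k}(\Gamma,\epsilon_6^{\,j-n}\epsilon_2^{\,\kappa}),\qquad k=j+3\kappa\, ,
\end{equation}
and all non-zero spaces $M_{j,k}(\Gamma,\chi)$ occur in this way. Until the end of
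the next section $k$ stands for $j+3\kappa$.

The module $\cF_{j,n}$ is finitely generated and defined by conditions in
codimension one, so it is reflexive. Being graded, it gives a vector bundle on
${\rm Spec}(A)\smallsetminus\{0\}$. All cohomology below is taken on this punctured
space, and $H^q(j,n,\kappa)$ denotes the part of degree $\kappa$ of $H^q(\cF_{j,n})$.
For $q=0$ this is the space \eqref{dictionary}.

\begin{lemma}\label{dual}
The space $H^q(j,n,\kappa)$ is dual to $H^{2-q}(j,\,j+1-n,\,1-j-\kappa)$. This duality
replaces $k$ by $3-j-k$. In particular $H^2(j,n,\kappa)=0$ if $j+k>3$.
\end{lemma}

\begin{proof}
The transvectant $\sum_i(-1)^i\,\partial_t^iP\cdot\partial_t^{j-i}P'$ of two polynomials
of degree at most $j$ does not depend on $t$, and it pairs $(t-r)^i$ with
$(t-r)^{j-i}$. We have $\lceil m/6\rceil+\lceil(1-m)/6\rceil=1$ for all $m\in\ZZ$. So by
\eqref{val} the transvectant divided by $D$ is a pairing
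$\cF_{j,n}\times\cF_{j,j+1-n}\to A$ that is perfect in codimension one, and hence on
the punctured space. It sends degrees $\kappa,\kappa'$ to degree $\kappa+\kappa'+j-10$. Now
apply Serre duality, with canonical module $A(-9)$, and use \eqref{vanish}.
\end{proof}

The surface $D=0$ is singular along two curves. The curve where $\varphi$ is a square
has ideal $\fn=(c_3,c_4')$ with $c_4'=c_2^2-4c_4$. Let $\fc$ be the ideal of the curve
where $\varphi$ has a triple root. For fixed $n$ and $i\geq0$ let $m_i\in\{0,\ldots,5\}$
be the residue of $i-n$ modulo $6$, and put
$$
\lambda_i=i-2m_i,\qquad\mu_i=\max(0,\lceil\lambda_i/6\rceil),\qquad
\gamma_i=\begin{cases}1&\text{if $i>0$ and $m_i=0$,}\\0&\text{otherwise.}\end{cases}
$$

\begin{proposition}\label{filtration}
Put $\fb_i=\fn^{\mu_i}\cap\fc^{\gamma_i}$ and $\cF_{-1,n}=0$. On the punctured space there
are exact sequences of graded sheaves
$$
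0\to\cF_{i-1,n}\to\cF_{i,n}\to\fb_i(\lambda_i)\to0\, .
$$
\end{proposition}

\begin{proof}
After multiplying by a power of $D$ we may assume that $n=i-m_i$. We send $P$ to
its coefficient of $t^i$, which has degree $\kappa+2n-i=\kappa+\lambda_i$. By \eqref{val}
this coefficient lies in $A$, and the map is surjective outside the two singular
curves. Along these curves we compute the image in the completed local rings,
where the condition $v\geq n$ is imposed on each branch of $D=0$.

At a point with two double roots $D$ is a unit times $D_1D_2$, where $D_1,D_2$ are
part of a system of coordinates. By an affine change of $t$ we move the two means
$r$ to $0$ and $1$. Expand $P=\sum D_1^aD_2^bP_{ab}(t)$. The condition is that
$P_{ab}$ vanishes to order at least $n-6a$ at $0$ and at least $n-6b$ at $1$. Hence
the image is generated by the $D_1^aD_2^b$ with $a,b\geq0$ and
$6(a+b)\geq2n-i=\lambda_i$. This is $\fn^{\mu_i}$.

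At a point with a triple root we translate $t$ so that the cubic factor of $\varphi$
is $t^3+y_2t+y_3$. The module is then obtained by a smooth base change from the
analogous graded module over $\CC[y_2,y_3]$, with $D=4y_2^3+27y_3^2$ of degree $6$.
Consider the derivation
$$
\partial y_2=-3y_3,\qquad\partial y_3=\tfrac23\,y_2^2,\qquad\partial t=-\tfrac13\,y_2\, .
$$
It kills $D$. Modulo $D$ we have $y_2\equiv-3r^2$ and $y_3\equiv2r^3$, whence
$\partial r\equiv r^2$ and $\partial(t-r)\equiv0$. Let $P$ be homogeneous of degree $d$ with
$v(P)\geq w$. Up to terms with $v>w$ it is a linear combination of the
$D^a(t-r)^br^{d-w}$ with $6a+b=w$. Therefore
$$
P'=(d-w)\,tP-\partial P
$$
has degree $d+1$ and $v(P')\geq w+1$. Start with a homogeneous $g\in\CC[y_2,y_3]$ and
$w=-m_i$, and repeat this step $i$ times. The result has $v\geq n$ and degree at most
$i$ in $t$, and its coefficient of $t^i$ is $(\deg g+m_i)^ig$. So the image is the unit
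ideal if $\gamma_i=0$, and it contains $\fc=(y_2,y_3)$ if $\gamma_i=1$. If in the second
case it were the unit ideal, there would be a homogeneous $P=t^i+\cdots$ with
$v(P)\geq i$. Differentiating $i-1$ times with respect to $t$ would give $v(t)\geq1$,
whereas $v(t)=0$.
\end{proof}

The cohomology of $\fb=\fn^\mu\cap\fc^\gamma$ is easy to find. The space $H^1(\fb)_d$ is
the cokernel of $A_d\to H^0(A/\fn^\mu)_d\oplus H^0(A/\fc^\gamma)_d$. The first summand has
as a basis the monomials $c_2^ac_3^bc_4'^{\,b'}$ of degree $d$ with $a\in\ZZ$,
$b,b'\geq0$ and $b+b'<\mu$. The second has dimension $\gamma$, and it is given by evaluation at
$\varphi=(t-1)^3(t+3)$, where none of $c_2,c_3,c_4'$ vanishes. For $\mu\geq1$ the ideal
$\fn^\mu$ contains a monomial in each degree $d\geq3\mu$. Consequently
\begin{equation}\label{pieces}
\begin{aligned}
H^1(\fb)_d&\neq0&&\text{if $\mu\geq2$ and $d\leq4\mu-6$},\\
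H^1(\fb)_d&=0&&\text{if $\gamma=0$, and $\mu=0$ or $d\geq4\mu-5$},\\
H^1(\fb)_d&=0&&\text{if $\gamma=1$, $1\leq\mu\leq5$ and $d\geq3\mu$}.
\end{aligned}
\end{equation}
We also obtain the Euler characteristic $e=\sum_q(-1)^q\dim H^q$:
\begin{equation}\label{euler}
e(j,n,\kappa)=\sum_{i=0}^j\bigl(p(\kappa+\lambda_i)-N(\mu_i,\kappa+\lambda_i)-\gamma_i\bigr)\, .
\end{equation}
Here $N(\mu,d)$ equals $\lfloor(\mu+1)^2/4\rfloor$ for even $d$ and $\lfloor\mu^2/4\rfloor$ for odd
$d$, and $p(d)=\dim A_d+\dim A_{-9-d}$. For $d=0,1,2,\ldots$ the values of $p$ are
$$
1,\,0,\,1,\,1,\,2,\,1,\,3,\,2,\,4,\,3,\,5,\,4,\,7,\,5,\,8,\,7,\,10,\,8,\,12,\,\ldots
$$

\section{The free modules}

\begin{theorem}\label{free}
Let $j\geq0$ and write the character as $\chi=\epsilon_6^{\,j-n}\epsilon_2^{\,s}$ with
$0\leq n\leq5$ and $s\in\{0,1\}$. The $M(\Gamma)$-module $\cM_j(\chi)$ is free if and only
if $j$ satisfies the condition in the following table.
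$$
\begin{array}{c|c|c|c|c|c|c}
&n=0&n=1&n=2&n=3&n=4&n=5\\ \hline
s=0&j\leq9&j\leq6,\ j\neq1&j\leq11&j\leq8&j\leq11&j\leq7\\
s=1&j\leq8&j\leq10,\ j\neq7&j\leq7&j\leq10&j\leq6&j\leq8
\end{array}
$$
\end{theorem}

\begin{proof}
By \eqref{dictionary} the module $\cM_j(\chi)$ is the part of $\cF_{j,n}$ with
$\kappa\equiv s\bmod2$. It has depth at least $2$, and its second local cohomology is
the sum of the $H^1(j,n,\kappa)$ with $\kappa\equiv s$. By the Auslander--Buchsbaum formula it
is free if and only if all these spaces vanish. We call a triple $(j,n,\kappa)$
\emph{admissible} if $j$ satisfies the condition in the theorem for $n$ and
$s\equiv\kappa$.

The next table lists, for $-9\leq\kappa\leq0$, all $j\leq24$ for which the sum
\eqref{euler} is negative. For example, for $n=1$ and $\kappa=-3$ the summands are
$2,-2,0,0,0,0,0,-1,1$, followed by non-negative ones.

\begin{center}
\small
\begin{tabular}{r|c|c|c|c|c|c}
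$\kappa$&$n=0$&$n=1$&$n=2$&$n=3$&$n=4$&$n=5$\\ \hline
$0$&&1&&&&\\
$-1$&&&&&&\\
$-2$&&7&&&&\\
$-3$&11&7&8--9&&7--10&9--10\\
$-4$&10--11&7--13&&9--14&&8--11\\
$-5$&9--17&11--14&9--16&11--15&10--16&9--16\\
$-6$&10--18&10--19&12--19&11--20&12--19&11--18\\
$-7$&11--23&13--21&13--22&13--22&12--22&13--22\\
$-8$&14--24&13--24&14--24&14--24&14--24&13--24\\
$-9$&14--24&15--24&15--24&16--24&15--24&15--24
\end{tabular}
\end{center}

\smallskip
A negative Euler characteristic forces $H^1\neq0$. So for $j\leq24$ the modules
excluded in the theorem are not free. For $j\geq25$ we have $\mu_j\geq2$. Put
$w=\lambda_j-4\mu_j$. Then $3w\leq j$ and $w\equiv j\bmod2$, and these imply $2j-3w>26$. Let
$\kappa$ be $-w-6$ or $-w-7$. By \eqref{pieces} we have $H^1(\fb_j)_{\kappa+\lambda_j}\neq0$. Since
$2j+3\kappa>5$, Lemma \ref{dual} gives $H^2(j-1,n,\kappa)=0$. Hence $H^1(j,n,\kappa)\neq0$ by
Proposition \ref{filtration}, and this covers both parities.

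It remains to prove that $H^1(j,n,\kappa)=0$ for admissible triples. From now on
$j\leq11$. We distinguish three ranges for $k$.

\smallskip\noindent
\emph{The range $3-j\leq k\leq0$.} Here $j\geq3$. We claim that $H^0=0$. For $k<0$ this
is \eqref{vanish}. For $k=0$ we have $j\in\{3,6,9\}$, and since $H^0(j-1,n,\kappa)=0$ the
space $H^0$ embeds in the part of degree $\lambda_j-j/3$ of $\fb_j$. The corresponding part
of $\fn^{\mu_j}$ is zero unless $\lambda_j=j\in\{6,9\}$. In these two cases $\gamma_j=1$, and that
part is spanned by $c_4'$ or $c_3^2$, which is not in $\fc$. This proves the claim.

The range is stable under duality, so also $H^2=0$ and $\dim H^1=-e$. As
$-6\leq\kappa\leq-1$, we find that $H^1=0$ unless the triple appears in the table.
No admissible triple does.

\smallskip\noindent
\emph{The range $k\geq1$.} Here $\kappa\geq-3$ and $\mu_j\leq2$. Suppose that
$H^1(\fb_j)_{\kappa+\lambda_j}\neq0$ and apply \eqref{pieces}. If $\gamma_j=0$, then $\lambda_j\geq1$ and
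$\kappa\leq4\mu_j-6-\lambda_j$, which forces $\lambda_j=1$, $\kappa=-3$ and $j=11$. If $\gamma_j=1$, then
$\lambda_j=j$ and $1\leq k\leq9\mu_j-3-2j$. So $(j,n,\kappa)$ is one of
\begin{equation}\label{five}
(1,1,0),\quad(1,1,1),\quad(2,2,0),\quad(7,1,-2),\quad(11,0,-3)\, .
\end{equation}
For all other triples in this range $H^1(j-1,n,\kappa)\to H^1(j,n,\kappa)$ is surjective.

We fix $n$ and $\kappa$ and use induction on $j$, starting at $j=\max(0,-3\kappa)$. If
$\kappa\geq0$, then $H^1$ vanishes at the start because $\cF_{0,n}$ is free. If $\kappa<0$, it
vanishes at the start by the previous range, unless $\kappa=-3$ and $n\in\{2,4,5\}$. In
these three cases no triple with $j\geq9$ is admissible. Likewise the last two
triples in \eqref{five} are not admissible, nor is any triple obtained from them by
increasing $j$.

The triple $(1,1,0)$ is not admissible either. So it suffices to restart the
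induction at $(2,1,0)$, $(1,1,1)$ and $(2,2,0)$. For these three $e=0$ by \eqref{euler}
and $H^2=0$ by Lemma \ref{dual}, so we need only $H^0=0$. For the last two the ideals
$\fb_i$ with $i\leq j$ are zero in degree $\kappa+\lambda_i$. An element of $H^0(2,1,0)$ is a linear
combination of $t^2$ and $c_2$ that vanishes whenever $t$ is a double root of $\varphi$, and
hence it is zero.

\smallskip\noindent
\emph{The range $k\leq2-j$.} The list in the theorem is stable under
$(n,s)\mapsto(j+1-n,\,1-j-s)$. So Lemma \ref{dual} reduces this range to the
preceding one.
\end{proof}

The proof shows that for a free module with $j\geq2$ the dimension of
$M_{j,k}(\Gamma,\chi)$ is $e(j,n,\kappa)$ if $k\geq1$ and $\kappa\equiv s$, and zero otherwise. This
determines the weights of the generators.

\begin{corollary}
If $j\geq2$ and $\cM_j(\chi)$ is free, then the weights $(j,k_0),\ldots,(j,k_j)$ of its
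generators are given by
$$
\sum_{i=0}^jT^{k_i}=(1-T^6)(1-T^{12})(1-T^{18})
\sum_{\kappa\equiv s\,(2),\ j+3\kappa>0}e(j,n,\kappa)\,T^{j+3\kappa}\, .
$$
\end{corollary}

For the trivial character we have $n\equiv j$ and $s=0$. The free modules with $j>0$
are then the following.
$$
\begin{array}{r|l}
j&k_0,\ldots,k_j\\ \hline
2&14,\,20,\,26\\
3&15,\,21,\,21,\,27\\
4&10,\,16,\,16,\,22,\,28\\
5&11,\,11,\,17,\,17,\,23,\,23\\
6&6,\,6,\,12,\,12,\,18,\,18,\,24\\
8&8,\,8,\,14,\,14,\,14,\,20,\,20,\,20,\,26\\
10&4,\,10,\,10,\,10,\,16,\,16,\,16,\,16,\,22,\,22,\,22
\end{array}
$$
For $j=4$ and $\chi=\det^4$ one finds $4,10,16,16,22$. For $j=4$ and $\chi=\det^2$ one finds
$4,10,16,22,28$, which recovers \cite[Theorem 17.1]{CG2}.

\section{The ring of modular forms in characteristic two}

Let $K$ be a field of characteristic two containing $\rho$. We write $\cC=\cC(K)$ and
$\MM=\MM(K)$. By Theorem \ref{main} we may identify $\MM$ with the ring of elements of
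$\cC[1/\Delta]$ with $v\geq0$. In this characteristic $\Delta=\delta^2$ with
$\delta=a_0a_3^2+a_1a_2a_3+a_1^2a_4$, and the operator $\partial^2/\partial x_1\partial x_2$ commutes
with $\SL_2$. Applying it to $f$ we get a covariant $q$, and from this two more:
$$
q=a_1x_1^2+a_3x_2^2,\qquad H=q(b_1,b_0),\qquad g=a_2h+a_1b_1x_1+a_3b_0x_2\, .
$$
The last one is a covariant because $g^2=(a_2^2+a_1a_3)h^2+qH$, and $a_2^2+a_1a_3$ is the
reduction of the quadratic invariant of $f$. Where $h(x_1,x_2)\neq0$, a unique element
of $\SL_2$ makes $b_0=0$ and $(x_1,x_2)=(0,1)$. Then $h=b_1$, and $\zeta,H,g,q,f$ equal
$a_0,\ldots,a_4$ up to powers of $h$. Hence
\begin{equation}\label{slice}
\cC[1/h]=K[h^{\pm1},\zeta,H,g,q,f]\, ,
\end{equation}
and these six generators are algebraically independent.

We put
$$
F=\zeta f,\qquad G=\zeta g,\qquad I=\zeta^2(a_2^2+a_1a_3),\qquad W=Hf+hgq\, ,
$$
and we define $S,N,P\in\cC[1/h]$ by the relations $R_4,R_5,R_6$ in the following list.
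{\small
$$
\begin{array}{rl@{\qquad}rl}
R_1:&HW=\delta h^4+q^2\zeta&R_9:&HN=\delta hWG+q^3I\\
R_2:&\zeta W=HF+qhG&R_{10}:&\zeta N=\delta hFG+qWI+\delta q^2h^2\zeta^2\\
R_3:&G^2=h^2I+qH\zeta^2&R_{11}:&HP=\delta hWS+q^3N+\delta q^5h^2\zeta\\
R_4:&W^2=hS+q^2F&R_{12}:&\zeta P=\delta hFS+qWN\\
R_5:&SG=h^2N+q^4\zeta^2&R_{13}:&GN=SI+\delta qh\zeta^2W\\
R_6:&S^2=h^2P+q^5\zeta W&R_{14}:&SN=GP+\delta q^4h\zeta F\\
R_7:&HS=\delta h^3W+q^3G&R_{15}:&N^2=IP+\delta qh^2\zeta(\delta FW+qN)\\
R_8:&\zeta S=\delta h^3F+qWG&&
\end{array}
$$}
The first three are immediate in the normal form just used. The relations
$R_7,\ldots,R_{15}$ follow, in this order, on multiplying by $h$ or $h^2$ and substituting
earlier ones. For example, $hHS=W\cdot HW+q^2\cdot HF=\delta h^4W+q^3hG$. For the last one,
$R_5,R_6,R_{10},R_{13}$ give
$$
h^2(N^2+IP)=\delta qh\zeta\,(\zeta WS+q^3FG)+\delta q^6h^2\zeta^3\, ,
$$
the bracket on the right equals $\delta h^3FW+qhSG$ by $R_4$ and $R_8$, and one concludes
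with $R_5$.

Since $H$ is prime to $h$, the relations $R_7,R_9,R_{11}$ show that $S,N,P$ are
polynomials. Clearly $q,h,H,\zeta,I,G,F$ have $v\geq0$. As $v(H)=v(h)=0$, the same holds
for $W,S,N,P$ by $R_1$ and $R_4,R_5,R_6$. We thus have eleven modular forms, with the
following weights.
$$
\begin{array}{c|ccccccccccc}
&H&\zeta&I&h&G&q&W&F&N&S&P\\ \hline
j&0&0&0&1&1&2&4&4&6&7&12\\
k&3&6&12&1&7&-1&1&4&6&1&0\\
l&0&1&0&1&1&0&1&2&0&1&0
\end{array}
$$
The unit $\delta$ has weight $(0,0,-3)$. The form $q$ shows that \eqref{vanish} fails in
characteristic two. This was known: $H$, $q$ and $h$ have the weights of the Hasse
invariant and of the two partial Hasse invariants, cf.\ \cite{GK}.

\begin{theorem}\label{two}
The ring $\MM(K)$ of all vector-valued Picard modular forms in characteristic two is
generated over $K[\delta^{\pm1}]$ by these eleven forms. The ideal of relations is
generated by $R_1,\ldots,R_{15}$.
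\end{theorem}

\begin{proof}
Let $\cA$ be the $K[\delta^{\pm1}]$-algebra with this presentation. We shall show that the
three maps
\begin{equation}\label{three}
\frac{\cA[1/qh]}{(\zeta)}\to\frac{\MM[1/qh]}{(\zeta)},\qquad
\frac{\cA[1/q]}{(h)}\to\frac{\MM[1/q]}{(h)},\qquad
\frac{\cA}{(q)}\to\frac{\MM}{(q)}
\end{equation}
are injective. This implies the theorem. Indeed, by \eqref{slice} the map $\cA\to\MM$
becomes surjective after inverting $qh\zeta$, and \eqref{three} allows us to remove the
denominators $\zeta$, $h$ and $q$ in turn. Since $\MM$ is a domain, the last injection also
shows that the kernel $\mathfrak k$ satisfies $\mathfrak k=q\mathfrak k$. It is graded by $j\geq0$, so
it is zero.

By $R_1,R_4,R_7,R_{11},R_9$ the ring $\cA[1/q]$ is generated over $K[\delta^{\pm1},q^{\pm1}]$ by
$h,H,W,S,P$, and these satisfy $S^2=h^2P+q^3W(HW+\delta h^4)$. So the sources of the first
two maps are quotients of
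\begin{gather*}
K[\delta^{\pm1},q^{\pm1},h^{\pm1},H,W,S]/(HW+\delta h^4)\, ,\\
K[\delta^{\pm1},q^{\pm1},H,W,S,P]/(S^2+q^3HW^2)\, .
\end{gather*}
Both are domains of dimension $5$. It therefore suffices to find five algebraically
independent elements in each image. For the first map take $h,H,q,G,\delta$: their parts
of height $0$ are algebraically independent, while multiples of $\zeta$ have $v>0$. For the
second take $\zeta,H,I,\delta,q$: the first four are independent and do not involve $x_1,x_2$,
and $q$ has positive degree in $x_1,x_2$ and is not divisible by the irreducible
polynomial $h$.

For the third map, read the fifteen relations modulo $q$ as rules that replace the
left side by the right side. Add the rule $\delta\zeta h^4=H^2F$, which follows from $R_1$ and
$R_2$. Each rule lowers, in the lexicographic order, the tuple formed by the number of
factors $G$ and $N$ together, followed by the exponents of $\zeta$, $H$, $W$ and $S$. Hence
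$\cA/(q)$ is spanned over $K[\delta^{\pm1}]$ by the products of $F^aI^b$ with a monomial of one of
the two types
\begin{align*}
&h^iP^mW^cX&&\text{with $c\leq1$ and $X\in\{1,S,G,N\}$},\\
&h^i\zeta^nH^mG^c&&\text{with $c\leq1$, $m+n>0$, and $i\leq3$ if $n>0$}.
\end{align*}
In the fraction field of the domain $\cC[1/h]/(q)$ we have
$$
H=\frac{\delta h^4}{W},\quad\zeta=\frac{\delta h^4F}{W^2},\quad S=\frac{W^2}{h},\quad
P=\frac{W^4}{h^4},\quad N=\frac{W^2G}{h^3},\quad I=\frac{G^2}{h^2}\, .
$$
By \eqref{slice} this field has transcendence degree $5$ and is generated by
$\delta,h,W,F,G$, so these five are independent. It remains to see that our spanning
monomials have distinct exponents in $h,W,F,G$.

The exponent of $G$ determines $b$ and whether a factor $G$ or $N$ is present. For the first
type the exponent of $W$ is $4m+c$ if $X\in\{1,G\}$ and $4m+c+2$ if $X\in\{S,N\}$. It determines
$m$, $c$ and $X$, and then $i$ and $a$ follow. For the second type the exponent of $W$ is
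$-2n-m<0$. The exponent of $h$ plus four times that of $W$ is $i-4n-2b$. This determines
$i$ and $n$, and then $m$ and $a$ follow. So the spanning monomials are linearly independent
in $\MM/(q)$.
\end{proof}

No relation contains a linear term, so none of the eleven generators can be omitted.

\begin{thebibliography}{99}

\bibitem{BG} J.~Bergstr\"om, G.~van der Geer:
\emph{Picard modular forms and the cohomology of local systems on a Picard modular
surface.} Comment.\ Math.\ Helv.\ \textbf{97} (2022); arXiv:2012.07673.

\bibitem{CFG1} F.~Cl\'ery, C.~Faber, G.~van der Geer:
\emph{Covariants of binary sextics and vector-valued Siegel modular forms of genus two.}
Math.\ Ann.\ \textbf{369} (2017); arXiv:1606.07014.

\bibitem{CFG2} F.~Cl\'ery, C.~Faber, G.~van der Geer:
\emph{Covariants of binary sextics and modular forms of degree $2$ with character.}
Math.\ Comp.\ \textbf{88} (2019); arXiv:1803.05624.

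\bibitem{CFG3} F.~Cl\'ery, C.~Faber, G.~van der Geer:
\emph{Concomitants of ternary quartics and vector-valued Siegel and Teichm\"uller modular
forms of genus three.} Selecta Math.\ \textbf{26} (2020).

\bibitem{CG1} F.~Cl\'ery, G.~van der Geer:
\emph{Generators for modules of vector-valued Picard modular forms.}
Nagoya Math.\ J.\ \textbf{212} (2013); arXiv:1202.0131.

\bibitem{CG2} F.~Cl\'ery, G.~van der Geer:
\emph{Generating Picard modular forms by means of invariant theory.} arXiv:2110.00849.

\bibitem{CG3} F.~Cl\'ery, G.~van der Geer:
\emph{Modular forms of degree two and curves of genus two in characteristic two.}
arXiv:2003.00249.

\bibitem{CG4} F.~Cl\'ery, G.~van der Geer:
\emph{Tautological modular forms of level two and degree two.} arXiv:2605.13300.

\bibitem{vdG} G.~van der Geer:
\emph{The ring of modular forms of degree two in characteristic three.} arXiv:1912.05161.

\bibitem{GK} W.~Goldring, J.-S.~Koskivirta:
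\emph{Divisibility of mod $p$ automorphic forms and the cone conjecture for certain
Shimura varieties of Hodge-type.} arXiv:2211.16817.

\bibitem{Igusa} J.-I.~Igusa:
\emph{Modular forms and projective invariants.} Amer.\ J.\ Math.\ \textbf{89} (1967), 817--855.

\bibitem{Larsen} M.~Larsen:
\emph{Arithmetic compactification of some Shimura surfaces.} In: The zeta functions of
Picard modular surfaces, CRM, Montr\'eal, 1992, 31--45.

\bibitem{OU} F.~Oort, K.~Ueno:
\emph{Principally polarized abelian varieties of dimension two or three are Jacobian
varieties.} J.\ Fac.\ Sci.\ Univ.\ Tokyo Sect.\ IA Math.\ \textbf{20} (1973), 377--381.

\bibitem{Serre} J.-P.~Serre: Appendix to K.~Lauter,
\emph{Geometric methods for improving the upper bounds on the number of rational points on
algebraic curves over finite fields.} J.\ Algebraic Geom.\ \textbf{10} (2001), 19--36.

\end{thebibliography}

\end{document}
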